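\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ri}{\mathrm i}

\title{\Large\bf Log-concavity and uniform asymptotic formulas\\ for the BPS numbers of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the absolute values of the Katz--Klemm--Vafa numbers, which are the BPS counts of curves on a K3 surface, are strictly log-concave in the genus for every curve class. The margin that we obtain has the best possible order. We also give an asymptotic formula which is uniform in the genus. It shows that in arithmetic genus $h$ the profile is Gaussian, with its peak at $h/\sqrt5+O(1)$. As an application, we show that in each fiber class of the STU Calabi--Yau threefold the sign-normalized Gopakumar--Vafa invariants change sign exactly once, at genus $h\tanh\pi+O(1)$.
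\end{abstract}

\section{Introduction and statement of results}

\subsection{Background}

Let $|q|<1$, let $y\neq0$, and put $x=y-2+y^{-1}$. Define integers $R(g,h)$ by
\begin{equation}\label{kkv}
\sum_{h\ge0}\sum_{g=0}^{h}R(g,h)x^gq^h:=\prod_{n\ge1}\frac{1}{(1-q^n)^{20}(1-yq^n)^2(1-y^{-1}q^n)^2}.
\end{equation}
Up to an elementary factor, the product is $\eta^{-18}\vartheta^{-2}$, where $\eta$ is Dedekind's function and $\vartheta$ is the odd Jacobi theta function. At $y=1$ it reduces to
$$P(q):=\sum_{n\ge0}p_{24}(n)q^n:=\prod_{n\ge1}(1-q^n)^{-24}.$$
Katz, Klemm and Vafa \cite{KKV} predicted that $(-1)^gR(g,h)$ is the genus $g$ BPS number of an effective class of square $2h-2$ on a K3 surface. This was proved for primitive classes by Maulik, Pandharipande and Thomas \cite{MPT}, and for all classes by Pandharipande and Thomas \cite{PT2}. By G\"ottsche and Soergel \cite{GS}, the polynomial $\sum_gR(g,h)x^g$ is also the normalized $\chi_{-y}$-genus of the Hilbert scheme of $h$ points on the surface.

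\medskip

The way in which the BPS numbers of a fixed class depend on the genus is poorly understood. Su, Xie and Yu \cite[Conjecture 1.2]{SXY} conjectured that the BPS numbers of a single integral curve with planar singularities are log-concave. They proved this for ADE singularities and for irreducible weighted homogeneous singularities. For Calabi--Yau threefolds, Alexandrov, Klemm and Pioline \cite{AKP} examined the available tables of Gopakumar--Vafa invariants. At fixed degree they found a peak which is well approximated by a Gaussian, and changes of sign at larger genus. Hecht \cite{He} gives further data for the quintic. These observations are numerical.

The numbers $R(g,h)$ are a basic test case for both lines of work. For an irreducible class, $R(g,h)$ is the integral, with respect to the Euler characteristic, of the genus $g$ BPS numbers of the curves in the linear system (see \cite{KY,PT1}). Moreover, the numbers $R(g,h)$ and the Noether--Lefschetz numbers together determine the Gopakumar--Vafa invariants in the fiber classes of a K3-fibered Calabi--Yau threefold \cite{MP}. The standard example is the \emph{STU model}. Let $E_{10}(q)=1-264\sum_{j\ge1}\sigma_9(j)q^j$ be the Eisenstein series of weight $10$, and put
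\begin{equation}\label{stu}
S(g,h):=-2R(g,h)+528\sum_{j\ge1}\sigma_9(j)R(g,h-j).
\end{equation}
This amounts to multiplying \eqref{kkv} by $-2E_{10}(q)$. Then $(-1)^gS(g,h)$ is the genus $g$ invariant of the STU model in a fiber class of square $2h-2$. This was predicted by Mari\~no and Moore \cite{MM}, and it follows from \cite{KMPS,MP,PT2}.

\medskip

Earlier asymptotic work on \eqref{kkv} is organized by spin rather than by genus. Huang, Klemm, Mari\~no and Tavanfar \cite{HKMT} computed the growth of the associated black hole degeneracies. Manschot and Zapata Rol\'on \cite{MZ} found the limiting profile of the coefficients of $y^mq^h$, which lives on the scale $m\asymp\sqrt h$. These results do not reach the peak of $R(g,h)$, where $g$ is proportional to $h$.

In this paper, we determine the shape of the sequence $\{R(g,h)\}_{g=0}^h$. As far as we know, even its unimodality had not been proved. The problem is the K3 counterpart of those in \cite{AKP,SXY} and is not stated there in this form. The conjecture of \cite{SXY} would not imply our result, since sums of log-concave sequences need not be log-concave, and we make no claim about that conjecture. Newton's inequalities do not apply either, because $\sum_gR(g,2)x^g=324+54x+3x^2$ has no real zero.

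\subsection{Main results}

Our first theorem holds for every curve class, with no exceptions.

\begin{theorem}\label{th1}
For all integers $1\le g<h$ we have
$$R(g,h)^2\ge\left(1+\frac{1}{25(g+1)^2}\right)R(g-1,h)R(g+1,h).$$
In particular, for every $h$ the positive sequence $\{R(g,h)\}_{g=0}^h$ is strictly log-concave, and hence unimodal.
\end{theorem}

The values $R(0,h)=p_{24}(h)$, $R(1,h)=hp_{24}(h)/12$ and $R(h,h)=h+1$ are explicit. One formula covers all the others. Put
$$Q_g(q):=(g+1)+2gq+(g-3)q^2=g(1+q)^2+1-3q^2.$$

\begin{theorem}\label{th2}
Let $2\le g<h$, and define $\rho\in(0,1)$ and $V>0$ by
$$\sum_{k\ge1}\bigl(2g+24\sigma(k)\bigr)\rho^k=h-g,\qquad V=\sum_{k\ge1}k\bigl(2g+24\sigma(k)\bigr)\rho^k.$$
Then, with an absolute implied constant,
$$R(g,h)=\frac{\zeta(2g)Q_g(\rho)P(\rho)}{\rho^{h-g}(1-\rho)^{2g}\sqrt{2\pi V}}\left(1+O\left(\frac1{\sqrt{h-g}}\right)\right).$$
\end{theorem}

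It follows that the order $g^{-2}$ of the margin in Theorem \ref{th1} cannot be improved.

\begin{corollary}\label{cor}
Let $c_g=(4g-2)\zeta(2g)$. For each fixed $g\ge3$ we have
$$\lim_{h\to\infty}\frac{R(g,h)^2}{R(g-1,h)R(g+1,h)}=\frac{c_g^2}{c_{g-1}c_{g+1}}=1+\frac1{g^2}+O\left(\frac1{g^3}\right).$$
\end{corollary}

Near the peak we obtain a Gaussian law.

\begin{theorem}\label{th3}
Let $\varphi=(1+\sqrt5)/2$ and $d=g-h/\sqrt5$. As $h\to\infty$, uniformly for $|d|\le h^{2/3}$,
$$R(g,h)=\frac{5^{3/4}P(\varphi^{-2})}{2\sqrt\pi}\,h^{1/2}\varphi^{2h-2}\exp\left(-\frac{5\sqrt5\,d^2}{4h}\right)\left(1+O\left(\frac{1+|d|}{h}+\frac{|d|^3}{h^2}\right)\right).$$
Every $g$ at which $R(g,h)$ is maximal satisfies $g=h/\sqrt5+O(1)$.
\end{theorem}

For the STU model we find the pattern of signs.

\begin{theorem}\label{th4}
For every $h\ge1$ there is an integer $g_*(h)$, with $0\le g_*(h)<h$, such that $S(g,h)>0$ for $0\le g\le g_*(h)$ and $S(g,h)\le0$ for $g_*(h)<g\le h$. Moreover $S(h,h)<0$, and
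$$g_*(h)=h\tanh\pi+O(1).$$
\end{theorem}

The proofs use few properties of $P(q)$, so we work with a general series in its place. Put
$$X=X(q):=\frac{q}{(1-q)^2},\qquad X_r:=X(q^r),\qquad \sum_{g\ge0}H_g(q)x^g:=\prod_{r\ge1}(1-xX_r)^{-2}.$$
For a real power series $F(q)=\sum_{n\ge0}f(n)q^n$, define
$$B_F(g,h):=[q^h]\,H_g(q)F(q).$$
Since $(1-yq^r)(1-y^{-1}q^r)=(1-q^r)^2(1-xX_r)$, we have
\begin{equation}\label{RS}
R(g,h)=B_P(g,h),\qquad S(g,h)=B_{-2E_{10}P}(g,h).
\end{equation}
We call $F$ \emph{log-concave} if its coefficients are nonnegative, have no internal zeros, and satisfy $f(n)^2\ge f(n-1)f(n+1)$. We call $F$ \emph{convex} if $(1-q)^2F(q)$ has nonnegative coefficients. Our general results are the following.

\begin{theorem}\label{thA}
Let $F$ be log-concave and convex, with $f(0)>0$. Then for all $2\le g<h$,
$$B_F(g,h)^2\ge\left(1+\frac{1}{25(g+1)^2}\right)B_F(g-1,h)B_F(g+1,h).$$
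\end{theorem}

\begin{theorem}\label{thB}
Let $F$ converge for $|q|<1$, and let $0<\delta<1/2$ be given. As $h\to\infty$, uniformly for $\delta h\le g\le(1-\delta)h$,
$$B_F(g,h)=\frac{8g^2h^2}{(h+g)^3}\binom{h+g}{2g}\left(F\left(\frac{h-g}{h+g}\right)+O_{F,\delta}\left(\frac1h\right)\right).$$
\end{theorem}

We outline the method. Each $H_g$ is a sum over $r\ge1$ of rational functions shifted by $q^{r^2}$. We estimate its action on a general sequence through the quotients of shifted values of that sequence. Liu and Zhou \cite{LZ} use this technique to obtain asymptotics for the Fourier coefficients of $1/\vartheta$. To reach every $h$ we need exact inequalities instead of asymptotic expansions. Convexity lets us absorb all terms with $r\ge2$ into one small correction of the term $r=1$. Log-concavity then bounds all shifted values by a single geometric progression.

\subsection{Organization of the paper}

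Section \ref{s2} contains the expansion of $H_g$ and the inequalities just described. Theorems \ref{thA} and \ref{thB} are proved in Section \ref{s3}. Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor} are proved in Section \ref{s4}. Section \ref{s5} treats Theorems \ref{th3} and \ref{th4} and lists some values.

\paragraph{Notations.}
We write $\sigma_j(n)=\sum_{d\mid n}d^j$ and $\sigma=\sigma_1$, and $\zeta$ is the Riemann zeta function. The coefficient of $q^n$ in a Laurent series $A$ is $[q^n]A$. Coefficients of power series at negative indices are zero. We write
$$A\le B\quad\text{if $B-A$ has nonnegative coefficients},\qquad A\preceq B\quad\text{if }\ \frac{B-A}{(1-q)^2}\ge0.$$
The symbols $O$, $\ll$, $\gg$ and $\asymp$ have their usual meanings.

\section{Preliminaries}\label{s2}

\subsection{An expansion of $H_g$}

For $g,r\ge1$ put
$$Q_{g,r}(q):=q^{r^2-r}\left((g+2r-1)+2gq^r+(g-2r-1)q^{2r}\right),$$
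so that $Q_{g,1}=Q_g$. The next lemma is a form of the expansion of $\vartheta^{-2}$ that occurs in Kawai and Yoshioka \cite{KY}. We include the derivation.

\begin{lemma}\label{lexp}
For $g\ge1$ we have $H_g=\sum_{r\ge1}Q_{g,r}X_r^g$.
\end{lemma}

\begin{proof}
Write $(a)_\infty=\prod_{n\ge0}(1-aq^n)$. Kronecker's identity, a special case of the ${}_1\psi_1$ summation \cite[(5.2.1)]{GR}, states that
$$\frac{1-ab}{(1-a)(1-b)}+\sum_{r,s\ge1}q^{rs}\left(a^rb^s-a^{-s}b^{-r}\right)=\frac{(q)_\infty^2(ab)_\infty(q/ab)_\infty}{(a)_\infty(q/a)_\infty(b)_\infty(q/b)_\infty}$$
for $|q|<|a|,|b|<|q|^{-1}$ and $a,b\ne1$. Put $b=y$, divide by $1-ab$, and let $a\to y^{-1}$. Since $(1-y)(1-y^{-1})=-x$, we obtain
$$\prod_{n\ge1}(1-xX_n)^{-2}=1+x\sum_{r,s\ge1}(r+s)q^{rs}y^{s-r}=1+x\sum_{r\ge1}q^{r^2}\sum_{m\in\mathbb Z}(2r+|m|)q^{r|m|}y^m.$$
The inner sum is obtained by applying $2r+w\,\frac{d}{dw}$, at $w=q^r$, to
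$$\sum_{m\in\mathbb Z}w^{|m|}y^m=\frac{1-w^2}{(1-w)^2-xw}=\sum_{g\ge1}x^{g-1}(w^{-1}-w)X(w)^g.$$
We have $wX'(w)/X(w)=(1+w)/(1-w)$. Hence this operator sends $(w^{-1}-w)X(w)^g$ to
$$w^{-1}\left(g(1+w)^2+(2r-1)-(2r+1)w^2\right)X(w)^g.$$
Comparing the coefficients of $x^g$ proves the lemma.
\end{proof}

\subsection{Comparison with the first term}

Three facts follow at once from the definitions, and we use them freely.
\begin{itemize}
\item If $A\preceq B$ and $C\ge0$, then $AC\preceq BC$.
\item If $A\preceq B$ and $F$ is convex, then $AF\le BF$.
\item If $F$ is convex and $C\ge0$ is a power series, then $F\ge0$ and $CF$ is convex.
\end{itemize}

\begin{lemma}\label{lord}
For $g,r\ge1$ we have
\begin{equation}\label{o1}
q^{g(r-1)}X^g\preceq r^{2g}X_r^g\preceq X^g
\end{equation}
and
\begin{equation}\label{o2}
Q_{g,r}X_r^g\ge(4g-2)q^{r^2}X_r^g.
\end{equation}
For $g,r\ge2$ we also have
\begin{equation}\label{o3}
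Q_{g,r}\preceq(4g-2)q.
\end{equation}
\end{lemma}

\begin{proof}
From $X=X_r\sum_{|j|<r}(r-|j|)q^j$ we get
\begin{align*}
X-r^2X_r&=X_r\sum_{j=1}^{r-1}(r-j)q^{-j}(1-q^j)^2,\\
r^2X_r-q^{r-1}X&=X_r\sum_{|j|<r}(r-|j|)(1-q^{r-1+j}).
\end{align*}
Both series have nonnegative coefficients after division by $(1-q)^2$. This is \eqref{o1} for $g=1$, and the general case follows by replacing one factor at a time.

The inequality \eqref{o2} follows from
$$Q_{g,r}-(4g-2)q^{r^2}=q^{r^2-r}\left((g-1)(1-q^r)^2+2r(1-q^{2r})\right),$$
because $(1-q^r)^2X_r\ge0$ and $(1-q^{2r})X_r\ge0$.

For \eqref{o3}, write $t_+=\max(t,0)$. The coefficient of $q^{n-1}$ in $((4g-2)q-Q_{g,r})/(1-q)^2$ is
\begin{align*}
D(n)={}&(4g-2)(n-1)_+-(g+2r-1)(n-r^2+r)_+\\
&-2g(n-r^2)_+-(g-2r-1)(n-r^2-r)_+.
\end{align*}
This function is nonnegative for $n\le r^2-r$ and constant for $n\ge r^2+r$. It is linear on each of $[r^2-r,r^2]$ and $[r^2,r^2+r]$. It remains to examine
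$$D(r^2)=(4g-2)(r^2-1)-r(g+2r-1),\qquad D(r^2+r)=(4g-2)(r^2-1)-4r^2.$$
For $r\ge2$ both values increase with $g$. At $g=2$ they equal $4r^2-r-6$ and $2r^2-6$, which are positive.
\end{proof}

Put $\varepsilon_g:=(4g-2)(\zeta(2g)-1)$. We shall use the values
\begin{equation}\label{num}
2\zeta(2)<3.3,\qquad\varepsilon_2<0.5,\qquad\varepsilon_3<0.2,\qquad\varepsilon_4<0.06,\qquad\zeta(6)-1<0.0174.
\end{equation}

\begin{proposition}\label{pcomp}
Let $F$ be convex, and put $U_g=X^gF$. For $g\ge2$ we have
\begin{equation}\label{sand}
\Bigl(Q_g+(4g-2)\sum_{r\ge2}r^{-2g}q^{r^2+g(r-1)}\Bigr)U_g\le H_gF\le(Q_g+\varepsilon_gq)U_g.
\end{equation}
Moreover,
\begin{equation}\label{g1}
H_1F\le2\zeta(2)U_1\qquad\text{and}\qquad H_1F\le(2+2q)U_1.
\end{equation}
\end{proposition}

\begin{proof}
For $g,r\ge2$, Lemma \ref{lord} gives
$$(4g-2)r^{-2g}q^{r^2+g(r-1)}X^g\preceq Q_{g,r}X_r^g\preceq(4g-2)r^{-2g}qX^g.$$
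Multiply by $F$, sum over $r\ge2$, and use Lemma \ref{lexp}. This proves \eqref{sand}.

Next, $H_1=2\sum_rX_r=2\sum_k\sigma(k)q^k$, so \eqref{o1} gives $H_1\preceq2\zeta(2)X$. Finally, we have $(1+q)X=\sum_{k\ge1}(2k-1)q^k$ and
\begin{equation}\label{sig}
\sum_{k\le n}\sigma(k)=\sum_{d\le n}d\lfloor n/d\rfloor\le n^2=\sum_{k\le n}(2k-1).
\end{equation}
Hence $H_1\preceq(2+2q)X$, and \eqref{g1} follows.
\end{proof}

\subsection{Shifts of a log-concave sequence}

A product of log-concave power series is log-concave. This is Hoggar's theorem \cite{Ho} for polynomials, and it extends to series by truncation. The next two lemmas are standard arguments from the theory of P\'olya frequency sequences (compare \cite{KPB}).

Call a Laurent series $K(q)$ \emph{admissible} if it converges for $0<|q|<1$ and $[q^k]K\ge0$ for all $k\notin\{0,1\}$. For example, if $a,b\ge0$, then
\begin{equation}\label{adm}
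(a+bq)X^{-1}=aq^{-1}+(b-2a)+(a-2b)q+bq^2
\end{equation}
is admissible.

\begin{lemma}\label{lsup}
Let $U=\sum u(n)q^n$ be log-concave and convex, and suppose that $u(h-1)>0$. Then $\lambda:=u(h-1)/u(h)$ lies in $(0,1)$, and every admissible $K$ satisfies
$$[q^h]\,KU\le K(\lambda)u(h).$$
\end{lemma}

\begin{proof}
By convexity, $u$ is strictly increasing from its first nonzero term onwards, so $0<\lambda<1$. Log-concavity gives $u(h-k)\le\lambda^ku(h)$ for all $k\in\mathbb Z$, with equality for $k=0$ and $k=1$. Multiply by $[q^k]K$ and sum over $k$.
\end{proof}

\begin{lemma}\label{llr}
Let $U=\sum u(n)q^n$ be log-concave. Let $A=\sum a_iq^i\ge0$ and $B=\sum b_iq^i\ge0$ be power series with $a_ib_j\ge a_jb_i$ for all $i<j$. Then for every $n$,
$$\bigl([q^{n-1}]BU\bigr)\bigl([q^n]AU\bigr)\le\bigl([q^{n-1}]AU\bigr)\bigl([q^n]BU\bigr).$$
This applies to $(A,B)=(1,X)$, and to $(A,B)=(Q_k,Q_l)$ for $3\le k<l$.
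\end{lemma}

\begin{proof}
The right side minus the left side equals
$$\sum_{i<j}(a_ib_j-a_jb_i)\bigl(u(n-1-i)u(n-j)-u(n-i)u(n-1-j)\bigr),$$
and the second factor is nonnegative by log-concavity. The hypothesis is clear for $(1,X)$. For $(Q_k,Q_l)$ the three minors are $2(l-k)$, $4(l-k)$ and $6(l-k)$.
\end{proof}

\section{Log-concavity and asymptotics for $B_F(g,h)$}\label{s3}

\subsection{The proof of Theorem \ref{thA}}

Fix $2\le g<h$, and abbreviate $B_k=B_F(k,h)$ and $U_k=X^kF$. The series $U_g=\sum u(n)q^n$ is log-concave and convex, and $u(n)>0$ for $n\ge g$. Put $u=u(h)$ and $\lambda=u(h-1)/u(h)$. We shall apply Lemma \ref{lsup}, using $U_{g\pm1}=X^{\pm1}U_g$.

\subsubsection{The case $g=2$}

The series $-Q_2=-3-4q+q^2$ is admissible. Hence the lower bound in \eqref{sand} gives
$$B_2\ge(3+4\lambda-\lambda^2)u.$$
From \eqref{num}, \eqref{sand}, \eqref{g1} and \eqref{adm} we obtain
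$$B_1\le\frac{\min(2+2\lambda,\,3.3)}{X(\lambda)}\,u,\qquad B_3\le X(\lambda)(4+6.2\lambda)u.$$
The difference $(3+4\lambda-\lambda^2)^2-\min(2+2\lambda,3.3)(4+6.2\lambda)$ equals
$$\begin{cases}1+3.6\lambda-2.4\lambda^2-8\lambda^3+\lambda^4&\text{if }0\le\lambda\le0.65,\\ -4.2+3.54\lambda+10\lambda^2-8\lambda^3+\lambda^4&\text{if }0.65\le\lambda\le1.\end{cases}$$
The first polynomial is concave on its interval and equals $1$ at $\lambda=0$. The second has derivative $3.54+4\lambda(1-\lambda)(5-\lambda)>0$. Their common value at $0.65$ is $0.3075\ldots$, so the difference always exceeds $0.3$. Since $(3+4\lambda-\lambda^2)^2\le36$, we conclude that
$$\frac{B_2^2}{B_1B_3}\ge1+\frac{0.3}{36}>1+\frac1{225}.$$

\subsubsection{The case $g=3$}

Here $Q_3=4+6q$, so $B_3\ge(4+6\lambda)u$. We have $Q_2+\varepsilon_2q\le3+4.5q-q^2$, and
$$3+4.5q-q^2\le3+4.5q,\qquad3+4.5q-q^2\preceq4+2.5q.$$
Indeed, the two sides of the last relation differ by $(1-q)^2$. Therefore
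$$B_2\le\frac{\min(3+4.5\lambda,\,4+2.5\lambda)}{X(\lambda)}\,u,\qquad B_4\le X(\lambda)(5+8.06\lambda+\lambda^2)u.$$
The difference $(4+6\lambda)^2-\min(3+4.5\lambda,4+2.5\lambda)(5+8.06\lambda+\lambda^2)$ equals
$$\begin{cases}1+1.32\lambda-3.27\lambda^2-4.5\lambda^3&\text{if }0\le\lambda\le1/2,\\ -4+3.26\lambda+11.85\lambda^2-2.5\lambda^3&\text{if }1/2\le\lambda\le1.\end{cases}$$
Again the first polynomial is concave and the second is increasing. Their common value at $1/2$ is $0.28$. Since $(4+6\lambda)^2\le100$, we conclude that
$$\frac{B_3^2}{B_2B_4}\ge1+\frac{0.28}{100}>1+\frac1{400}.$$

\subsubsection{The cases $g\ge4$}

For $k\ge3$ the polynomial $Q_k$ is log-concave. Put $M_k=[q^h]Q_kU_k$. The two series
$$Q_{g\pm1}U_g=\sum_nv_\pm(n)q^n$$
are log-concave and convex, and $v_\pm(h-1)>0$. Put $\lambda_\pm=v_\pm(h-1)/v_\pm(h)$. Lemma \ref{lsup}, with $K=X^{\pm1}$, gives
$$M_{g+1}\le X(\lambda_+)v_+(h),\qquad M_{g-1}\le\frac{v_-(h)}{X(\lambda_-)}.$$
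Lemma \ref{llr} gives $\lambda_+\le\lambda_-$, and $X$ is increasing on $(0,1)$. Also $v_\pm(h)=M_g\pm w$, where $w=[q^h](1+q)^2U_g$. Since $Q_g\le(g+1)(1+q)^2$, we have $w\ge M_g/(g+1)$. Thus
\begin{equation}\label{main}
M_{g-1}M_{g+1}\le M_g^2-w^2\le\left(1-\frac1{(g+1)^2}\right)M_g^2.
\end{equation}

For $k\ge3$ we have $2kq\le Q_k$ and $\zeta(2k)-1\le4^{3-k}(\zeta(6)-1)$. Hence \eqref{num} and \eqref{sand} imply
$$M_k\le B_k\le\left(1+\frac{\varepsilon_k}{2k}\right)M_k\le\exp\left(0.0348\cdot4^{3-k}\right)M_k.$$
We combine this with \eqref{main}, and note that $(g+1)^24^{4-g}\le25$ for $g\ge4$. The result is
$$\frac{B_g^2}{B_{g-1}B_{g+1}}\ge\exp\left(\frac1{(g+1)^2}-0.037\cdot4^{4-g}\right)\ge1+\frac{0.075}{(g+1)^2}.$$
Theorem \ref{thA} is now proved in all cases. \qed

\begin{remark}
Some smoothing by $F$ is necessary. For $F=1$ we have $B_F(1,h)=2\sigma(h)$ and $B_F(3,h)\ge4\binom{h+2}5$. Lemma \ref{lexp} gives $B_F(2,h)\ll\sum_rr(h/r)^3\ll h^3$. So log-concavity fails at $g=2$ whenever $\sigma(h)/h$ is large enough.
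\end{remark}

\subsection{The proof of Theorem \ref{thB}}

Put $\xi=(h-g)/(h+g)$ and $b(k)=[q^{h-k}]X^g$. Then
$$b(0)=\binom{h+g-1}{2g-1}=\frac{2g}{h+g}\binom{h+g}{2g},\qquad\frac{b(k)}{b(0)}=\prod_{0\le i<k}\xi_i,$$
where $\xi_i=(h-g-i)/(h+g-1-i)$ for $i\le h-g$, and $\xi_i=0$ otherwise. The numbers $\xi$ and $\xi_i$ lie in $[0,1-\delta]$, and $\xi_i-\xi\ll_\delta(i+1)/h$. Therefore, for all $k\ge0$,
$$\frac{b(k)}{b(0)}=\xi^k+O_\delta\left(\frac{k^2(1-\delta)^k}{h}\right).$$
It follows that every power series $K$ which converges for $|q|<1$ satisfies
\begin{equation}\label{shift}
[q^h]\,KX^g=b(0)\left(K(\xi)+O_{K,\delta}(1/h)\right).
\end{equation}

The series $\widetilde F=(1-q)^{-2}\sum_n|f(n)|q^n$ is convex, and $\pm F\le\widetilde F$. By \eqref{o2} we have $H_g-Q_gX^g\ge0$. Hence \eqref{sand} and \eqref{shift} give
$$\bigl|[q^h](H_g-Q_gX^g)F\bigr|\le[q^h](H_g-Q_gX^g)\widetilde F\le\varepsilon_g[q^h]\,q\widetilde FX^g\ll b(0).$$
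Now apply \eqref{shift} to $(1+q)^2F$ and to $(1-3q^2)F$. We find that
$$B_F(g,h)=g\,b(0)\left((1+\xi)^2F(\xi)+O(1/h)\right).$$
Since $1+\xi=2h/(h+g)$, this is the stated formula. \qed

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s4}

\subsection{The proof of Theorem \ref{th1}}

Let $p_k(n)$ be the number of $k$-colored partitions of $n$. Bringmann, Kane, Rolen and Tripp \cite{BKRT} proved the conjecture of Chern, Fu and Tang that
$$p_k(n-1)p_k(\ell+1)\ge p_k(n)p_k(\ell)$$
for all integers $k\ge2$ and $n>\ell\ge1$ with $(k,n,\ell)\ne(2,6,4)$. Take $k=24$ and $n=\ell+2$, and note that $p_{24}(1)^2=576>324=p_{24}(0)p_{24}(2)$. This shows that $P$ is log-concave. Its product formula shows that it is convex. Since $H_g\ge(g+1)X^g$, the numbers $R(g,h)$ are positive for $0\le g\le h$. For $g\ge2$, Theorem \ref{th1} now follows from \eqref{RS} and Theorem \ref{thA}.

For $g=1$, put $A=\sum_rX_r$ and $\mathcal D=q\frac{d}{dq}$. We have
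$$H_1=2A,\qquad H_2=2A^2+\sum_{r\ge1}X_r^2\le3A^2,$$
and
$$\mathcal DP=24AP,\qquad\mathcal D^2P=576A^2P+24(\mathcal DA)P\ge576A^2P.$$
Hence $R(1,h)=hp_{24}(h)/12$ and $R(2,h)\le h^2p_{24}(h)/192$. Thus $R(1,h)^2\ge\frac43R(0,h)R(2,h)$, which is stronger than required. \qed

\subsection{The proof of Theorem \ref{th2}}

In this subsection all implied constants are absolute. Put $N=h-g$, $t=1-\rho$ and $a_k=2g+24\sigma(k)$, and let
\begin{equation}\label{G}
G(q):=\frac{P(q)}{(1-q)^{2g}}=\exp\Bigl(\sum_{k\ge1}\frac{a_k}kq^k\Bigr),\qquad W:=\frac{G(\rho)}{\rho^N\sqrt{2\pi V}}.
\end{equation}
Write $U_g=X^gP=q^gG=\sum u(n)q^n$. We first estimate $u(n)$ by Hayman's saddle point method \cite{Ha}, keeping track of the dependence on $g$.

\begin{lemma}\label{lsad}
We have $N^{-1/2}\ll t\ll(g/N)^{1/2}$. For $j=0,1,2$ we have
$$u(h-j)=\rho^jW\left(1+O(N^{-1/2})\right).$$
\end{lemma}

\begin{proof}
Let $\kappa_m=\sum_kk^{m-1}a_k\rho^k$, so that $\kappa_1=N$ and $\kappa_2=V$. From $\sigma(k)\ge k$ and \eqref{sig} we get
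$$\kappa_m\asymp\frac{g\rho}{t^m}+\frac{\rho}{t^{m+1}}\qquad(1\le m\le4).$$
The case $m=1$ gives the bounds for $t$. Put $\Lambda=Nt$. Then
$$\Lambda\asymp\rho(g+t^{-1}),\qquad\kappa_m\asymp\Lambda t^{-m},\qquad\Lambda\gg N^{1/2},\qquad V\ll\Lambda^3.$$

By Cauchy's formula,
$$u(h-j)=\frac{G(\rho)}{2\pi\rho^{N-j}}\int_{-\pi}^{\pi}\phi(\theta)e^{\ri j\theta}\,d\theta,\qquad\phi(\theta):=e^{-\ri N\theta}\frac{G(\rho e^{\ri\theta})}{G(\rho)}.$$
Put $s=4\rho t^{-2}\sin^2(\theta/2)$. Since $a_k/k\ge2g/k+24$, we have for $|\theta|\le\pi$
\begin{align*}
-\log|\phi(\theta)|&=\sum_{k\ge1}\frac{a_k}k\rho^k(1-\cos k\theta)\\
&\ge g\log(1+s)+\frac{12(1+\rho)}{t}\cdot\frac{s}{1+s}\gg\Lambda\min\left(1,\frac{\theta^2}{t^2}\right).
\end{align*}
Let $\theta_0=\min(\pi,t\Lambda^{-1/3})$. For some absolute $c>0$, the range $\theta_0<|\theta|\le\pi$ therefore contributes
$$O\bigl(\exp(-c\Lambda^{1/3})\bigr)=O\bigl(V^{-1/2}\Lambda^{-1}\bigr)$$
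to the integral.

For $|\theta|\le\theta_0$ put $v=\theta\sqrt V$, so that $v\ll\Lambda^{1/6}$. Taylor's formula gives
$$\log\phi(\theta)=-\frac{v^2}2-\frac{\ri\kappa_3\theta^3}6+O(\kappa_4\theta^4).$$
Here $\theta\ll|v|\Lambda^{-1/2}$, $\kappa_3\theta^3\ll|v|^3\Lambda^{-1/2}$ and $\kappa_4\theta^4\ll v^4\Lambda^{-1}$, and all three quantities are bounded. Hence
$$\phi(\theta)e^{\ri j\theta}=e^{-v^2/2}\left(1+\ri j\theta-\frac{\ri\kappa_3\theta^3}6+O\left(\frac{1+v^6}\Lambda\right)\right).$$
The odd terms integrate to zero, and $\theta_0\sqrt V\asymp\Lambda^{1/6}$. So the whole integral equals $\sqrt{2\pi/V}\,(1+O(\Lambda^{-1}))$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Lemma \ref{lsad} gives $u(h)-u(h-1)\ll tW$. By convexity, for every $k\ge0$,
$$0\le u(h)-u(h-k)\le k\bigl(u(h)-u(h-1)\bigr)\ll ktW.$$
For $g\ge2$ we have $\sum_{r\ge2}r^{-2g}(r^2+gr)\ll g4^{-g}$. The two sides of \eqref{sand} therefore give
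$$R(g,h)=[q^h]Q_gU_g+\varepsilon_gu(h)+O(g^24^{-g}tW).$$
By Lemma \ref{lsad}, the first two terms together equal $W\bigl(Q_g(\rho)+\varepsilon_g+O(gN^{-1/2})\bigr)$. Furthermore,
$$\varepsilon_g=(\zeta(2g)-1)Q_g(1)=(\zeta(2g)-1)Q_g(\rho)+O(g4^{-g}t),$$
and $Q_g(\rho)\ge g+1$. Thus
$$R(g,h)=\zeta(2g)Q_g(\rho)W\left(1+O(N^{-1/2}+g4^{-g}t)\right).$$
The bound $t\ll(g/N)^{1/2}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Define $\rho$ and $V$ as in Theorem \ref{th2}, with a real variable $\gamma\in[g-1,g+1]$ in place of $g$. As $\rho\to1$ we have
$$\sum_k\sigma(k)\rho^k\sim\frac{\zeta(2)}{(1-\rho)^{2}},\qquad\sum_kk\sigma(k)\rho^k\sim\frac{2\zeta(2)}{(1-\rho)^{3}}.$$
Hence $1-\rho\sim2\pi h^{-1/2}$ and $V\sim h^{3/2}/\pi$ as $h\to\infty$, uniformly in $\gamma$.

Let $\Psi(\gamma)=\log\bigl(X(\rho)^\gamma P(\rho)\rho^{-h}\bigr)$. The equation defining $\rho$ says that this expression is stationary in $\rho$. Therefore
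$$\Psi'(\gamma)=\log X(\rho)=\log\frac{h}{4\pi^2}+o(1),$$
and so $\Psi(g-1)-2\Psi(g)+\Psi(g+1)\to0$. Finally, $\zeta(2\gamma)Q_\gamma(\rho)\to c_\gamma$, and the corollary follows from Theorem \ref{th2}.
\end{proof}

\section{Proofs of the remaining results and numerical data}\label{s5}

\subsection{The proof of Theorem \ref{th3}}

Put $\theta=g/h$ and
$$\psi(\theta)=(1+\theta)\log(1+\theta)-2\theta\log(2\theta)-(1-\theta)\log(1-\theta).$$
By Theorem \ref{thB} and Stirling's formula, uniformly for $1/4\le\theta\le3/4$,
$$R(g,h)=\frac{8\theta^2h}{(1+\theta)^3}\sqrt{\frac{1+\theta}{4\pi h\theta(1-\theta)}}\;P\left(\frac{1-\theta}{1+\theta}\right)e^{h\psi(\theta)}\left(1+O\left(\frac1h\right)\right).$$
We have
$$\psi'(\theta)=\log\frac{1-\theta^2}{4\theta^2},\qquad\psi''(\theta)=-\frac{2}{\theta(1-\theta^2)},\qquad\psi(\theta)-\theta\psi'(\theta)=\log\frac{1+\theta}{1-\theta}.$$
At $\theta=1/\sqrt5$ this gives $\psi'=0$, $\psi''=-5\sqrt5/2$ and $e^\psi=(1+\theta)/(1-\theta)=\varphi^2$. At that point also $1+\theta=2\varphi/\sqrt5$. Taylor expansion about it, with increment $d/h$, gives the stated formula.

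Let $g_0$ be the integer nearest to $h/\sqrt5$. If $C$ is a sufficiently large fixed integer, the formula shows that $R(g_0\pm C,h)<R(g_0,h)$ for all large $h$. By Theorem \ref{th1}, every maximum then lies between $g_0-C$ and $g_0+C$. \qed

\subsection{The proof of Theorem \ref{th4}}

Fix $h\ge1$. For $0\le g\le h$ put
$$T(g)=\sum_{j\ge1}\sigma_9(j)\frac{R(g,h-j)}{R(g,h)}.$$
By \eqref{stu}, $S(g,h)>0$ if and only if $T(g)>1/264$. Clearly $T(h)=0$, so $S(h,h)<0$. We divide the values $g<h$ into two ranges.

\smallskip

Suppose first that $g\le2$ or $h\ge2g+2$. Write $X^gP=\sum u(n)q^n$ and $\lambda=u(h-1)/u(h)$. Logarithmic differentiation of \eqref{G}, which is valid for all $g\ge0$, and Lemma \ref{lsup} give
$$(h-g)u(h)=\sum_{k\ge1}a_ku(h-k)\le u(h)\sum_{k\ge1}a_k\lambda^k.$$
If $\lambda\le1/50$, then $\sigma(k)\le k^2$ would imply $h-g\le0.041g+0.53$. This is impossible in the present range, so $\lambda>1/50$. From $H_g\ge(g+1)X^g$ and Proposition \ref{pcomp} we have
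$$(g+1)u(n)\le R(g,n)\le4(g+1)u(n).$$
Hence $T(g)\ge R(g,h-1)/R(g,h)\ge\lambda/4>1/264$.

\smallskip

Suppose next that $g\ge3$ and $g<h\le2g+1$. The terms with $r\ge2$ in Lemma \ref{lexp} are divisible by $q^{2g+2}$. So $R(k,n)=[q^n]Q_kX^kP$ for $k\in\{g,g+1\}$ and $n\le h$. Apply Lemma \ref{llr} first to $(Q_g,Q_{g+1})$ with $U=X^gP$, and then to $(1,X)$ with $U=Q_{g+1}X^gP$. This gives
$$\frac{R(g+1,n-1)}{R(g+1,n)}\le\frac{R(g,n-1)}{R(g,n)}\qquad(g+1\le n\le h).$$
Taking products over consecutive $n$, we get $T(g+1)\le T(g)$.

\smallskip

The first range is an initial segment containing $g=0$, and $T$ is nonincreasing on the rest of $[0,h]$. This proves the existence of $g_*(h)$.

To locate it, recall that a modular form of weight $10$ vanishes at $\tau=\ri$, so $E_{10}(e^{-2\pi})=0$. Also $E_{10}'(q)<0$ on $(0,1)$. Thus $F=-2E_{10}P$ has a simple zero at $e^{-2\pi}$, where it passes from negative to positive values. The equation $(h-g)/(h+g)=e^{-2\pi}$ means that $g=h\tanh\pi$. Let $g_1=\lfloor h\tanh\pi\rfloor$. If $C$ is a sufficiently large fixed integer, Theorem \ref{thB} gives
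$$S(g_1-C,h)>0>S(g_1+C,h)$$
for all large $h$. Hence $|g_*(h)-g_1|\le C$. \qed

\subsection{Numerical data}

Table \ref{tab} lists the first values of $R(g,h)$, computed from Lemma \ref{lexp}. The last row gives the quotients $R(g,6)^2/\bigl(R(g-1,6)R(g+1,6)\bigr)$. For comparison, the limits in Corollary \ref{cor} for $g=3,4,5$ are approximately $1.134$, $1.078$ and $1.050$. The table is not used in the proofs.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\caption{Values of $R(g,h)$.}\label{tab}
\begin{tabular}{c|rrrrrrr}
\hline
$h\backslash g$&$0$&$1$&$2$&$3$&$4$&$5$&$6$\\
\hline
$1$&$24$&$2$&&&&&\\
$2$&$324$&$54$&$3$&&&&\\
$3$&$3200$&$800$&$88$&$4$&&&\\
$4$&$25650$&$8550$&$1401$&$126$&$5$&&\\
$5$&$176256$&$73440$&$15960$&$2136$&$168$&$6$&\\
$6$&$1073720$&$536860$&$145214$&$25750$&$3017$&$214$&$7$\\
\hline
quotient&&$1.85$&$1.53$&$1.51$&$1.65$&$2.17$&\\
\hline
\end{tabular}
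\end{table}

\end{document}
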